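\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Mk}{\mathcal{M}_k}
\newcommand{\Dk}{\mathcal{D}_k}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cmc}{\textsc{cmc}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Coplanar surfaces from a Dirichlet problem]
{Coplanar constant mean curvature surfaces\\ from a Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
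Gro{\ss}e-Brauckmann, Kusner and Sullivan classified the coplanar,
Alexandrov-embedded constant mean curvature surfaces of genus zero by
spherical metrics on the disk with finitely many completion points.
We give a direct proof of their theorem. The height of such a surface above
its mirror plane solves an elliptic equation on the spherical disk and
vanishes at the completion points. We show that this problem always has
exactly one solution, and we recover the surface from it. No gluing,
nondegeneracy or structure theory of moduli spaces is needed.
\end{abstract}
\maketitle

\section*{Introduction}

The embedded surfaces of constant mean curvature with two ends are the
Delaunay unduloids, which come from an ordinary differential equation.
With more ends there is no such description. Nevertheless,
Gro{\ss}e-Brauckmann, Kusner and Sullivan determined all the genus-zero
surfaces with three ends~\cite{gks1}, and then all those with any number of
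coplanar ends~\cite{gks2}. They used Lawson's conjugate cousins~\cite{law} to
attach a spherical metric to each surface, and proved that every metric
arises exactly once.

Their existence proof is indirect. The classifying map is injective by a
period argument and the maximum principle. It is proper by a blow-up analysis
and the enclosure theorem of~\cite{kk}. Its domain is a real-analytic variety
by an equivariant form of~\cite{kmp}. That variety has the right dimension by
an equivariant form of the gluing theorem of~\cite{mp}, applied to minimal
surfaces which are nondegenerate by~\cite{mr}. A topological property of
analytic varieties then forces surjectivity. The later nondegeneracy
theorem~\cite{gkkrs} shows that the map is even a diffeomorphism, but it builds
on this classification. Here we replace the whole chain by a construction of
the inverse map.

We keep the setting of~\cite{gks2}. A \cmc\ surface has mean curvature~$1$
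with respect to its inward normal~$\nu$. A \emph{$k$-unduloid} is a properly
immersed \cmc\ surface of finite genus with $k$ embedded ends which is
\emph{Alexandrov-embedded}: the immersion extends, on the side of~$\nu$, to a
proper immersion of a compact three-manifold with $k$ boundary points removed.
It is \emph{coplanar} if it lies in a half-space. The \emph{necksize}
$n\in(0,\pi]$ of a Delaunay unduloid is the length of its shortest closed
geodesics. The classification starts from the work of Korevaar, Kusner and
Solomon.

\begin{theorem}[\cite{kks}]\label{th:kks}
Every end of a $k$-unduloid converges exponentially, with derivatives, to a
Delaunay unduloid. A coplanar $k$-unduloid lies in a slab about a mirror
plane~$P$ containing the asymptotic axes. This plane cuts the surface into
two connected halves, on which $\nu$ points strictly towards~$P$.
For $k\ge3$, no $k$-unduloid lies in a solid cylinder.
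\end{theorem}

The last statement shows that $P$ is unique for $k\ge3$. We take it to be the
horizontal coordinate plane. In genus zero the upper half $M^+$ is an open
disk, bounded by $k$ curves in~$P$.

\begin{definition}
The space $\Mk$ consists of the coplanar $k$-unduloids of genus zero, with
ends labeled in cyclic order, up to congruence. A sequence converges if
representatives converge in Hausdorff distance on compact subsets of~$\R^3$.

A \emph{$k$-point metric} $D$ is a metric on the oriented open disk, locally
isometric to~$\Sp^2$, whose completion $\hat D$ adds exactly $k$ points
$q_1,\dots,q_k$. These \emph{vertices} are labeled in increasing cyclic order.
The metric has an oriented developing map $\phi\colon\hat D\to\Sp^2$, unique up
to rotation, and we write $p_i=\phi(q_i)$. The space $\Dk$ consists of the
$k$-point metrics up to isometry. A sequence converges if developing maps
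converge uniformly on compact subsets of the disk.
\end{definition}

Congruences, isometries and limits are all required to respect the labels. For
limits this is unambiguous: we will see that either kind of convergence
automatically matches the vertices, or the ends, one-to-one
(Proposition~\ref{pr:local} and Theorem~\ref{th:cont}).

\begin{maintheorem}[\cite{gks2}]
Let $k\ge3$. Then $\Dk$ is a connected manifold of dimension $2k-3$, and the
classifying map $\Phi\colon\Mk\to\Dk$ is a homeomorphism. The $i$th end of
$M\in\Mk$ has necksize $\dist_{\Sp^2}(p_{i-1},p_i)$, where $p_1,\dots,p_k$ are the
developed vertices of~$\Phi(M)$.
\end{maintheorem}

Our unknown is the height $h$ of $M^+$ above~$P$, regarded as a function on
$\Phi(M)$. After the spherical metric is rescaled to curvature~$4$, it satisfies
\begin{equation}\label{eq:pde}
  \dv\frac{\nabla h}{\sqrt{1-|\nabla h|^2}}=-2,\qquad |\nabla h|<1,
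\end{equation}
and it vanishes at the vertices. This boundary condition says that all $k$
boundary curves lie in one plane, so there is no period problem. Moreover, the
gradient estimate needed to solve~\eqref{eq:pde} is the classical height
estimate for \cmc\ graphs, which here reads $|\nabla h|^2+h^2\le1$.

Several of the ingredients are known. The map $\Phi$, the computation of
necksizes, and the use of vertex positions as coordinates come
from~\cite{gks1,gks2}. Equation~\eqref{eq:pde} describes spacelike graphs of
constant mean curvature in a Lorentzian product. Its equivalence with the
minimal cousin is a case of Calabi's duality~\cite{cal}, as extended by Lee and
Manzano~\cite{lee,lm}, and its Dirichlet problem on compact domains goes back
to~\cite{bs,ger}. The height estimate is due to Serrin~\cite{ser}. The closest
precedents for our strategy concern minimal surfaces: Mazet~\cite{maz} reproved
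the classification of Cos\'{\i}n and Ros~\cite{cr} by solving a Dirichlet problem,
and Mazet and Traizet~\cite{mt} avoided a period problem by working with the
dual maximal graph. Our decomposition of $k$-point metrics is an elementary
case of Thurston's grafting; see Kulkarni and Pinkall~\cite{kp} and, for ideal
polygons, Gupta and Mj~\cite{gm}. A M\"obius-invariant decomposition is also
announced in~\cite{gks2}, as joint work with Korevaar. We prove what we need of
all this. The results we quote are Theorem~\ref{th:kks}, the curvature estimate
for stable surfaces (Theorem~\ref{th:stable}), and standard elliptic
theory~\cite{gt}.

Section~1 derives \eqref{eq:pde}, defines~$\Phi$ and computes the necksizes.
Section~2 cuts a $k$-point metric into triangles and lunes, and deduces that
$\Dk$ is a connected manifold. Section~3 solves the Dirichlet problem uniquely,
which gives injectivity. Section~4 shows that each solution is the upper half of
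a $k$-unduloid depending continuously on the metric. Section~5 proves that
$\Phi$ is continuous and collects the results.

\section{The classifying map}

In this section we describe a \cmc\ graph by a spherical metric and a function,
and apply this description to~$M^+$.

\subsection{Conjugate cousins and the height function}

We identify $\R^3$ with the imaginary quaternions, with $\qk$ vertical, and
$\Sp^3$ with the unit quaternions. All \cmc\ surfaces, including $\Sp^2$, are
oriented by the inward normal. A \emph{horizontal motion} is an
orientation-preserving motion of~$P$, extended to~$\R^3$.

Let $f$ be a \cmc\ immersion of a disk, with metric~$g$, Hodge star~$*$ and shape
operator~$A$. Put $h=\langle f,\qk\rangle$ and $N=-\langle\nu,\qk\rangle$. Then
\begin{equation}\label{eq:jacobi}
  \Delta_g h=-2N,\qquad \Delta_g N=-|A|^2N,\qquad |\nabla_g h|_g^2=1-N^2 .
\end{equation}
We call $f$ a \emph{graph} if $N>0$; its projection to~$P$ need not be injective.

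The equation $\Delta_g f=2\nu$ says that $\alpha=-{*df}$ satisfies
$d\alpha+\alpha\wedge\alpha=0$. Hence $\alpha=\tilde f^{-1}d\tilde f$ for a map
$\tilde f$ to~$\Sp^3$, unique up to left translation. This is the
\emph{conjugate cousin}. Let $\phi=\tilde f\qk\tilde f^{-1}$ be its Hopf
projection, and let $\sigma$ be one quarter of the metric which $\phi$ pulls back
from~$\Sp^2$.

\begin{proposition}\label{pr:dual}
The assignment $f\mapsto(\sigma,h)$ is a bijection from \cmc\ graphs on an
oriented disk, up to horizontal motions, to pairs consisting of a metric
$\sigma$ of curvature~$4$ and a solution $h$ of~\eqref{eq:pde} for that metric.
Both directions preserve smooth convergence on compact sets. Moreover $\phi$ is an
oriented developing map, and
\begin{equation}\label{eq:metrics}
  N^2=1-|\nabla h|^2,\qquad N^2g=\sigma-dh^2,\qquad \sigma\le g .
\end{equation}
\end{proposition}

\begin{proof}
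For any map $\tilde f$ to $\Sp^3$, write
$\tilde f^{-1}d\tilde f=\alpha=\alpha_1\qi+\alpha_2\qj+\alpha_3\qk$. Then
$d\phi=2\tilde f(\alpha_2\qi-\alpha_1\qj)\tilde f^{-1}$. Therefore
$\sigma=\alpha_1^2+\alpha_2^2$, the pulled-back area form is
$dA_\sigma=-\alpha_1\wedge\alpha_2$, and $d\alpha_3=2\,dA_\sigma$.

If $\tilde f$ is the cousin of a graph, then $dA_\sigma=N\,dA_g$, so $\phi$ is an
oriented immersion. Choose an oriented $g$-orthonormal coframe with $dh=s\,e^1$,
where $s^2=1-N^2$. Then $\alpha_3=-s\,e^2$ and $\sigma=(e^1)^2+N^2(e^2)^2$. This
gives \eqref{eq:metrics} and
\begin{equation}\label{eq:alpha}
  \alpha_3=-\frac{*_\sigma dh}{\sqrt{1-|\nabla h|^2}} .
\end{equation}
Now $d\alpha_3=2\,dA_\sigma$ is exactly~\eqref{eq:pde}.

Conversely, given $(\sigma,h)$, lift a developing map to a map $\tilde f$
into~$\Sp^3$. By~\eqref{eq:pde}, the two sides of~\eqref{eq:alpha} differ by a
closed form. Multiplying $\tilde f$ on the right by $e^{t\qk}$ adds $dt$
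to~$\alpha_3$, so some lift satisfies~\eqref{eq:alpha}. For its induced metric
$g=\sigma+\alpha_3^2$, the coframe computation gives $*\alpha_3=dh$. Thus the form
$d{*\alpha}$, which is the left-translated mean curvature vector of $\tilde f$
times $2\,dA_g$, has no $\qk$-component. Since $\tilde f$ is transverse to the
Hopf fibers, it follows that $d{*\alpha}=0$. Define $f$ by $df=*\alpha$ and
$\langle f,\qk\rangle=h$. This is a \cmc\ graph with cousin~$\tilde f$. The
constants of integration in $t$ and $f$ change it by a horizontal motion.
Both constructions just integrate ordinary differential equations along paths,
so they are continuous.
\end{proof}

Except where necksizes are concerned, we measure lengths in a $k$-point metric and
in $\Sp^2$ at the scale of~$\sigma$. Thus the sphere has diameter~$\pi/2$.

\subsection{Vertices and necksizes}

\begin{definition}
Let $\Omega$ be an open subset of a $k$-point metric~$D$. A positive solution
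$h$ of~\eqref{eq:pde} on $\Omega$ is \emph{admissible} if its extension by zero
is continuous on~$\hat D$, and if $N=\sqrt{1-|\nabla h|^2}$ is bounded away from
zero on $\{h\ge\delta\}$ for each $\delta>0$.
\end{definition}

We represent $M\in\Mk$ so that the labels increase along $\partial M^+$; this
fixes $M$ up to horizontal motion. Let $\gamma_i$ be the boundary curve from end
$i$ to end $i+1$. By Theorem~\ref{th:kks}, $M^+$ is a graph.

\begin{theorem}\label{th:phi}
Let $M$ belong to $\Mk$, or be a Delaunay unduloid with $k=2$. Then the Hopf
projection of the cousin of $M^+$ induces a $k$-point metric $\Phi(M)$, with one
vertex $q_i$ for each curve~$\gamma_i$. The height is an admissible solution on
$\Phi(M)$. The $i$th necksize is the distance from $p_{i-1}$ to $p_i$ in the unit
sphere.
\end{theorem}

\begin{proof}
The asymptotics of the ends give two facts for small $\delta>0$. First, $N$ is
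bounded away from zero on $\{h\ge\delta\}$. Second, $\{h<\delta\}$ consists of
disjoint collars of the~$\gamma_i$, in which each point has $g$-distance at most
$2h$ from the boundary.

Since $\sigma\ge N^2g$, the set $\{h\ge\delta\}$ is $\sigma$-complete. The
function $h$ is $1$-Lipschitz for~$\sigma$, so it tends to zero along any Cauchy
sequence without a limit in~$M^+$. The conormal of $\gamma_i$ is vertical, so
$\alpha_1=\alpha_2=0$ along $\gamma_i$, and this curve has $\sigma$-length zero.
As $\sigma\le g$, all sequences in the $i$th collar with $h\to0$ therefore define
the same completion point~$q_i$. The $q_i$ are distinct, because a path between
two collars must climb to height~$\delta$. This proves the first two assertions.

Consider the upper half of a neck of an unduloid of necksize~$n$. It has length
$n/2$, and its conormal is a constant horizontal vector. Along it $\alpha$ is
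therefore constant and horizontal, and $\phi$ traces a great circle of the unit
sphere at speed~$2$. The endpoints have distance $n$, since $n\le\pi$. The $i$th
end of $M^+$ contains curves from $\gamma_{i-1}$ to $\gamma_i$ which converge, after
translation, to such a half neck. This gives the last assertion.
\end{proof}

\section{The space of $k$-point metrics}

We decompose a $k$-point metric into triangles and lunes, and then study $\Dk$ by
moving the vertices. Here $k\ge2$ unless stated otherwise.

\subsection{Triangles and lunes}

A local isometry between two such metrics which sends vertices to vertices lifts
all paths of finite length. It is thus a covering, and hence an isometry. We call
this the \emph{covering principle}.

A \emph{round disk} in $D$ is an open set which develops bijectively onto a
spherical cap. The inverse map extends continuously from the closed cap
to~$\hat D$. Let $\rho$ denote the distance to the nearest vertex.

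\begin{lemma}\label{le:spiral}
{\rm(i)} We have $\rho\le\pi/2$. The ball of radius $\rho(x)$ about $x$ is a round
disk, and every vertex nearest to $x$ lies on its boundary.

{\rm(ii)} Let $\epsilon<\pi/4$ be less than half the distance between any two
vertices. Then the punctured $\epsilon$-ball about $q_i$ is the universal cover of
the punctured $\epsilon$-cap about~$p_i$.
\end{lemma}

We call this punctured ball the \emph{spiral} at~$q_i$. Its metric is
$dr^2+\sin^2r\cos^2r\,d\vartheta^2$, where $r=\rho\in(0,\epsilon)$ and
$\vartheta\in\R$.

\begin{proof}
(i) The exponential map at $x$ is defined up to radius $\rho(x)$, and it inverts
$\phi$. If $\rho(x)>\pi/2$, then $D$ would contain a whole sphere. The boundary of
the round disk is compact in~$\hat D$, and every path from $x$ to a vertex meets
it. So it contains each nearest vertex.

(ii) By~(i), $\phi$ preserves the distance to the center. Paths in the punctured
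cap therefore lift, and $\phi$ is a covering. The cover is connected, since any two
radial segments come arbitrarily close to each other in~$D$. If it had finite
degree, a Jordan curve would separate $q_i$ from the other vertices. Neither side
of that curve would be relatively compact, which is impossible in a plane.
\end{proof}

For distinct $p,p'\in\Sp^2$, let $L(p,p')$ be the universal cover of
$\Sp^2\smallsetminus\{p,p'\}$. It is a $2$-point metric, foliated by the lifts
$\ell_t$ of the circular arcs from $p$ to~$p'$, where $t\in\R$ is the angle
at~$p$. A \emph{lune} of angle $\tau\in[0,\infty]$ is a region
$\{0\le t\le\tau\}$; it need not be bounded by geodesics. The region
$\{|t-t_0|<\pi/2\}$ is a round disk, and $\ell_{t_0}$ is a geodesic of its
Poincar\'e metric.

An \emph{arc} in $D$ joins two vertices with distinct images, and develops
bijectively onto a circular arc. Being properly embedded, it cuts $D$ into two
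\emph{sides}, and every other vertex belongs to just one of them. A
\emph{triangle} is an ideal Poincar\'e triangle in a round disk whose three
corners are vertices.

\begin{lemma}\label{le:sweep}
Let $\ell_0$ be an arc from $a$ to~$b$, and let $H$ be one of its sides. Then
$\ell_0$ can be swept into $H$ through disjoint arcs $\ell_t$ from $a$ to~$b$, for
$0<t<\theta$, where either $\theta=\infty$ or the limit curve $\ell_\theta$ passes
through a third vertex.
\end{lemma}

\begin{proof}
Circular arcs close to a given arc lift to~$D$: near the endpoints by
Lemma~\ref{le:spiral}, and in between by compactness. So we can continue until the
limit curve meets a vertex. That vertex develops to a point other than $\phi(a)$
and~$\phi(b)$. Two arcs of the family which meet must coincide. But each arc
separates~$D$, and a transversal to the family always crosses in the same
direction, so no arc recurs.
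\end{proof}

\begin{proposition}\label{pr:dec}
Every $2$-point metric is some $L(p,p')$. For $k\ge3$, every $k$-point metric is
glued from $k-2$ triangles in the pattern of a triangulated $k$-gon, with a lune of
finite angle inserted at each diagonal and a lune of infinite angle attached at each
edge. Conversely, every such gluing is a $k$-point metric.
\end{proposition}

\begin{proof}
The converse holds because each piece is complete once its corners are added, and
the pieces at a corner fit together to form a spiral.

Now let $D$ be given. The closed sets of points nearest to the individual vertices
cover the connected space~$D$, so two of them meet. By Lemma~\ref{le:spiral}, some
round disk then has two vertices $a,b$ on its boundary. Let $\ell_0$ be the
Poincar\'e geodesic joining them, and sweep it into a side~$H$. Here
$\theta\ge\pi/2$, because the round disk contains no vertex. If $\theta=\infty$ we
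have found an infinite lune. Otherwise $\{\theta-\pi<t<\theta\}$ is a round disk
with $a$, $b$ and a third vertex $c$ on its boundary. We have then found the lune
$\{0\le t\le\theta-\pi/2\}$, followed by a triangle $abc$ in~$H$.

The edges $ac$ and $cb$ are again Poincar\'e geodesics of a round disk, so we can
repeat the construction on their far sides. Each of these sides lies in $H$ and
contains fewer vertices than~$H$, not counting endpoints, since $c$ is no longer
counted. The process therefore stops.

Do this on both sides of $\ell_0$, and merge the two lunes which meet there. The
pieces glue to a metric of the stated form, or to $L(p,p')$ if there is no triangle.
By the covering principle this metric is~$D$. A gluing with $m$ triangles has $m+2$
vertices, so $m=k-2$.
\end{proof}

In particular, consecutive vertices have distinct images, and they have the same
distance in $\hat D$ as in the sphere.

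\subsection{Moving the vertices}

Let $p'$ be a $k$-tuple close to $p=(p_1,\dots,p_k)$. Choose a diffeomorphism
$\psi_i$ of~$\Sp^2$, supported in a small cap about~$p_i$, which takes $p_i$
to~$p_i'$. On the spiral at~$q_i$, replace $\phi$ by $\psi_i\circ\phi$. The new
metric $D(p')$ is bi-Lipschitz to~$D$, so it is a $k$-point metric. Its vertices
develop to~$p'$.

Two choices of $\psi_i$ differ by a diffeomorphism of the punctured cap, which lifts
to the spiral. So $D(p')$ does not depend on the choices, and moving its vertices on
to $p''$ gives $D(p'')$. We take the $\psi_i$ to depend smoothly on~$p'$, with
$\psi_i=\mathrm{id}$ for $p'=p$.

We say that metrics $D_j$ \emph{approach} $D$ if there are oriented embeddings
$\iota_j$ into~$D_j$, defined on open sets exhausting~$D$, such that
$\phi_j\circ\iota_j\to\phi$ locally uniformly. The numbers of vertices may differ.
By a degree count on small disks, the oriented local homeomorphism
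$\phi_j\circ\iota_j$ takes the value $\phi(x)$ exactly once near~$x$. So we may
correct $\iota_j$ slightly, on a smaller exhaustion, to get
$\phi_j\circ\iota_j=\phi$. Then $\iota_j$ is locally isometric, and
\begin{equation}\label{eq:rho}
  \rho_j\circ\iota_j\to\rho .
\end{equation}
Indeed, the lower limit is at least~$\rho$, because round disks embed. For the upper
limit, let $y$ lie at radius $r$ in a spiral. Then $\rho_j(\iota_jy)\le2r$ for
large~$j$; otherwise a full turn of the spiral through $y$ would be mapped into a
round disk, where it would close up. Now use the triangle inequality and let
$r\to0$.

\begin{proposition}\label{pr:local}
Let $k\ge3$, and suppose $D_j\in\Dk$ approach $D\in\Dk$. Then, after cyclic
relabelings, $D_j=D(p^j)$ for large~$j$, where the developed vertices $p^j$ of $D_j$
converge to~$p$.
\end{proposition}

\begin{proof}
Let $q_i^j$ be a vertex nearest to the image of a point which tends radially, and
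slowly enough, to~$q_i$. By~\eqref{eq:rho},
\[
  \limsup_{j\to\infty}\,\dist(\iota_jx,q_i^j)\le\dist(x,q_i)
  \qquad\text{for all }x\in D,
\]
and $q_i^j$ develops to a point $p_i^j\to p_i$.

We claim that $q_i^j$ and $q_l^j$ stay a definite distance apart for $i\ne l$. This
is clear unless $p_i=p_l$. In that case $i$ and $l$ are not consecutive, and
$p_{i+1},p_{l+1}\ne p_i$. Choose paths in $D$ from $q_i$ to $q_l$ and from $q_{i+1}$
to $q_{l+1}$ which cross exactly once. We can arrange that the image of the first
under $\phi$ misses $p_{i+1}$ and $p_{l+1}$, and that the image of the second
misses~$p_i$. Cut off the ends of both paths and map them into~$D_j$. Prolong the
second by short paths to $q^j_{i+1}$ and $q^j_{l+1}$. If $q_i^j$ and $q_l^j$ were
very close, we could also close up the first by a short path. The developed images
show that these additions create no new crossings. A loop in the plane $D_j$ would
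then cross a proper path exactly once, which is impossible.

Thus the $q_i^j$ are all the vertices of~$D_j$, and their spirals have a uniform
radius. We may therefore move them from $p^j$ back to~$p$. The resulting metrics
still approach~$D$, and it is enough to show that they are isometric to~$D$. So
assume $p^j=p$.

Let $Q\subset D$ be the union of the triangles and finite lunes. It consists of a
compact set and $k$ small connected corners. For large~$j$, the map $\iota_j$ embeds
the compact set, and takes the rim of the $i$th corner into the spiral at~$q_i^j$.
The spirals at $q_i$ and $q_i^j$ are universal covers of the same punctured cap. So
$\iota_j$ extends over the corners to an embedding of~$Q$, taking $q_i$ to~$q_i^j$.
Since its image reaches all $k$ vertices, no vertex lies beyond any of its boundary
arcs. By Lemma~\ref{le:sweep}, the map extends over the infinite lunes. By the
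covering principle it is an isometry, and it preserves the cyclic order.
\end{proof}

Convergence in $\Dk$ is the case in which $q_i^j$ already carries the label~$i$.

\subsection{$\Dk$ is a connected manifold}

\begin{theorem}\label{th:mfld}
For $k\ge3$, the space $\Dk$ is a connected manifold of dimension $2k-3$.
\end{theorem}

\begin{proof}
Let $D\in\Dk$. The corners of a triangle have distinct images, so $\mathsf{SO}(3)$
acts freely near $p\in(\Sp^2)^k$. Let $S$ be a small slice through $p$ for this
action; it has dimension $2k-3$. The map $p'\mapsto D(p')$ is continuous and
injective on~$S$. Suppose a sequence converges to some $D(p')$ with $p'\in S$. After
small rotations its developed vertices lie in~$S$, and by Proposition~\ref{pr:local}
it eventually has the form $D(p^j)$ with $p^j\to p'$. So our map is a homeomorphism
onto an open set. Limits are unique, because the limit is recovered from any late
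term by moving its vertices to $\lim p^j$.

To prove connectedness, choose a finite lune of~$D$. Compose the developing map on
one side of it with the elliptic M\"obius transformations fixing its two corners, so
as to shrink its angle to zero. M\"obius transformations preserve triangles and lunes,
so by Proposition~\ref{pr:dec} this gives a path in~$\Dk$. When every finite lune has
been removed, all the triangles lie in one round disk. The metric is then determined
by $k$ points in cyclic order on an oriented circle in~$\Sp^2$, and these
configurations form a connected family. The same description shows that $\Dk$ is a
countable union of compact sets.
\end{proof}

\section{The Dirichlet problem and injectivity}

We fix a $k$-point metric $D$ with $k\ge2$, and show that it carries exactly one
admissible solution. Equation~\eqref{eq:pde} is uniformly elliptic wherever $N$ is
bounded away from zero, and there solutions obey interior estimates of all orders.
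The difference of two solutions satisfies a linear elliptic equation with no term of
order zero, so the strong maximum principle applies to it.

\subsection{Uniqueness}

On a round disk of radius $R<\pi/2$, with $r$ the distance from the center, the
function $\cos r-\cos R$ solves~\eqref{eq:pde} and vanishes on the boundary. Compare
this function with an admissible solution $h$ on~$D$, and recall that $h$ is
$1$-Lipschitz. We obtain
\begin{equation}\label{eq:bounds}
  1-\cos\rho\le h\le\rho .
\end{equation}

\begin{proposition}\label{pr:comp}
If $h$ is admissible on $D$ and $w$ is admissible on an open subset, then $w\le h$.
\end{proposition}

\begin{proof}
Extended by zero, $w$ is $1$-Lipschitz, so $w\le\rho\le\pi/2$. Suppose that
$m=\sup(w-h)>0$, and choose $x_j$ with $(w-h)(x_j)\to m$. Identify the balls of radius
$\rho(x_j)$ about $x_j$ with concentric caps. Along a subsequence, these converge to
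an open cap $B$ of radius at least~$m$, and $w,h$ converge to Lipschitz functions
$w_\infty,h_\infty$ on~$B$. Each ball has a vertex on its boundary, so $w_\infty$
tends to zero at some point of~$\partial B$. Also $h_\infty>0$ on~$B$,
by~\eqref{eq:bounds}.

We have $w_\infty-h_\infty\le m$, with equality at the center. Near any point of
equality both limits are positive, so by admissibility both are smooth solutions.
The strong maximum principle now gives equality on all of~$B$. Then $w_\infty>m$
on~$B$, a contradiction.
\end{proof}

\begin{theorem}\label{th:inj}
The map $\Phi\colon\Mk\to\Dk$ is injective.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:phi} and Proposition~\ref{pr:comp}, the metric $\Phi(M)$ determines
the height function. By Proposition~\ref{pr:dual}, these determine $M^+$ up to
horizontal motion.
\end{proof}

\subsection{Existence}

\begin{theorem}\label{th:exist}
There is an admissible solution $h$ on~$D$, and it satisfies $N\ge h$.
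\end{theorem}

\begin{proof}
Exhaust $D$ by a smooth increasing family of smooth closed disks $\Omega_s$, $s>0$,
which are round for small~$s$. We seek a solution $h_s\in C^{2,1/2}(\Omega_s)$ with
zero boundary values and $|\nabla h_s|<1$ up to the boundary. For small $s$ we have
the explicit solution above. By the implicit function theorem, the set of $s$ for
which a solution exists is open. To show it is closed, it suffices by the global
estimates of \cite[Ch.~6, 13]{gt} to bound $N$ away from zero, locally uniformly
in~$s$.

A solution $h=h_s$ is positive in the interior by the maximum principle. On the
associated \cmc\ graph we have $|A|^2\ge2$, so \eqref{eq:jacobi} gives
\[
  \Delta_g(N-h)=(2-|A|^2)N\le0 .
\]
Since $N-h>0$ on the boundary, it follows that $N\ge h$. In other words,
$|\nabla\arcsin h|\le1$. Hence $h\le\sin d$, where $d$ is the distance
to~$\partial\Omega_s$.

Choose a collar $\{d\le d_0\}$ on which $d$ is smooth, and choose $\lambda$ with
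$|\Delta d|\le\lambda-2$ there. Put
\[
  w=\int_0^d\tanh(\mu-\lambda t)\,dt .
\]
For $w$, the divergence in \eqref{eq:pde} equals
\[
  -\lambda\cosh(\mu-\lambda d)+\sinh(\mu-\lambda d)\,\Delta d\le-2,
\]
so $w$ is a supersolution. As $\mu\to\infty$, its value at $d=d_0$ tends to
$d_0>\sin d_0$. For large $\mu$ we therefore have $h\le w$ on the collar, and so
$|\nabla h|\le\tanh\mu$ on the boundary. The constants $d_0,\lambda,\mu$ can be chosen
locally uniformly in~$s$. By~\eqref{eq:jacobi}, $N$ attains its minimum on the
boundary. This is the required bound, so $h_s$ exists for every~$s$.

By the maximum principle $h_s$ increases with~$s$, and $h_s\le d\le\rho$. The
inequality $N\ge h_s$ gives locally uniform ellipticity. So the $h_s$ converge smoothly
to a solution with $0<h\le\rho$ and $N\ge h$. This solution is admissible.
\end{proof}

\section{Surjectivity of the classifying map}

Let $D$ be a $k$-point metric with $k\ge2$, let $h$ be its admissible solution, and let
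$f$ be the corresponding \cmc\ graph. We show that $f$ extends by reflection, and then
identify the ends. Constants denoted by $C$ depend only on the radius $\epsilon$ of the
spirals.

\subsection{Reflection in the plane}

A surface with a positive Jacobi function is stable. We can therefore use the
following form of Schoen's estimate~\cite{sch}.

\begin{theorem}[\cite{rst}]\label{th:stable}
There is a universal constant $C$ such that on any stable, two-sided \cmc\ surface
immersed in~$\R^3$, we have $|A|\le C/\min(d,1)$, where $d$ is the intrinsic distance
to the boundary.
\end{theorem}

\begin{lemma}\label{le:curv}
On $D$ we have $N\le Ch$ and $|A|\le C$.
\end{lemma}

\begin{proof}
Since $g\ge\sigma$, Theorem~\ref{th:stable} gives $|A|\le C/\rho$. Rescale the $g$-ball
of radius $\rho(x)/2$ about $x$ to unit size, and apply the Harnack inequality and the
interior gradient estimate to the equation for $N$ in~\eqref{eq:jacobi}. This gives
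\begin{equation}\label{eq:harnack}
  |\nabla_gN|_g\le CN/\rho .
\end{equation}
In view of~\eqref{eq:bounds}, it remains only to prove the lemma for small $r$ in a
spiral.

For $c>0$, a radial solution $w(r)$ of \eqref{eq:pde} on the spiral is defined by
\[
  \frac{w'}{\sqrt{1-w'^2}}=\frac{c-\sin^2r}{\sin r\cos r},\qquad w(0)=0 .
\]
As $c\to0$ we have $w'\to-\sin r$ boundedly. So we can fix $c=c(\epsilon)$ such that $w$
returns to zero before $r=\epsilon$. Up to this zero, $w$ is admissible. Since
$w'=1-O(r^2)$, Proposition~\ref{pr:comp} gives
\begin{equation}\label{eq:cone}
  r-Cr^3\le h\le r\qquad\text{for small }r .
\end{equation}

Let $x$ lie at a small radius~$r$. On the radial segment from the vertex to~$x$, put
$m=\sqrt{1-(\partial_rh)^2}$. By~\eqref{eq:metrics} we have $N\le m$ and
$|\partial_r|_g=m/N$. So on the outer half of the segment, \eqref{eq:harnack} gives
$|\partial_rN|\le Cm/r$. By~\eqref{eq:cone},
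\[
  \int_0^r m^2\le2\int_0^r(1-\partial_rh)=2\big(r-h(x)\big)\le Cr^3 ,
\]
and thus $\int_0^r m\le Cr^2$. Consequently
\[
  N(x)\le\frac2r\int_{r/2}^rN+\int_{r/2}^r|\partial_rN|
      \le\frac Cr\int_0^r m\le Cr\le Ch(x).
\]
Now \eqref{eq:harnack} shows that $|A\nabla_gh|_g=|\nabla_gN|_g\le C$. For small $r$ the
vector $\nabla_gh$ has nearly unit length. Since $A$ is symmetric with trace~$2$, this
bounds~$A$.
\end{proof}

\begin{proposition}\label{pr:reflect}
The graph $f$ and its mirror image in $P$ join to form a complete \cmc\ immersion $M(D)$
of the $k$-punctured sphere, with $|A|\le C$. It meets $P$ in $k$ curves $\gamma_i$, one
for each vertex.
\end{proposition}

\begin{proof}
The metric $g$ is complete on each set $\{h\ge\delta\}$. At points of small height, the
curvature is bounded and the normal is nearly horizontal. So after a horizontal motion,
each such point has a neighborhood of the form $x_2=v(x_1,x_3)$ over a half-disk
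$\{x_1^2+x_3^2<a^2,\ x_3>0\}$, with $a$ and the $C^2$ norm of $v$ uniformly controlled.
The bound $N\le Ch$ says that $|\partial_3v|\le Cx_3$. Hence the even extension of $v$ is
a $C^{1,1}$ solution of the \cmc\ equation. It is therefore smooth, with uniform bounds on
a smaller disk. These \emph{vertical charts} make the $g$-completion of $D$ a surface with
boundary in~$P$, and they join it smoothly to its mirror image.

For small~$\delta$, the set $\{h\le\delta\}$ lies in the spirals and contains no critical
point of~$h$. The gradient flow makes it a collar of the boundary. Within one spiral,
every descending flow line enters the connected set $\{r<\delta\}$, on which $h<\delta$.
So the collar has just one component there. Its edge $\{h=\delta\}$ separates the two
sides of the spiral, and so is noncompact. Thus the completion is a simply connected
surface bounded by $k$ lines. It is a closed disk with $k$ boundary points removed, and
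its double is a $k$-punctured sphere.
\end{proof}

Theorem~\ref{th:phi}, Proposition~\ref{pr:dec} and uniqueness show that $M(L(p,p'))$ is a
Delaunay unduloid.

\begin{lemma}\label{le:limit}
Suppose the metrics $D_j$ approach $D$ and have spirals of a uniform radius. Then, after
horizontal motions, each compact subset of $M(D)$ embeds equivariantly in $M(D_j)$ for
large~$j$, in such a way that the immersions converge smoothly.
\end{lemma}

\begin{proof}
The solutions $h_j$ satisfy \eqref{eq:bounds} and $N_j\ge h_j$. By~\eqref{eq:rho}, any
subsequence of $h_j\circ\iota_j$ has a further subsequence converging smoothly to an
admissible solution on~$D$, which must be~$h$. By Proposition~\ref{pr:dual}, the graphs
converge on compact subsets of~$D$. The vertical charts have uniform size and uniform
bounds, so the convergence extends across~$P$.
\end{proof}

\subsection{The ends}

On a \cmc\ surface the $\R^3$-valued form $*df-f\times df$ is closed. Its period around an
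end is the \emph{force} of that end~\cite{kks}, which is unchanged by translations. For an
unduloid with neck radius $s\le\frac12$, integration around a neck shows that the force is
parallel to the axis and has length $2\pi s(1-s)\ne0$.

\begin{theorem}\label{th:surj}
Let $k\ge3$ and $D\in\Dk$. Then $M(D)\in\Mk$ and $\Phi(M(D))=D$. If $D_j\to D$ in~$\Dk$,
then after horizontal motions $M(D_j)$ converges to $M(D)$ smoothly, and with one sheet, in
every ball of~$\R^3$.
\end{theorem}

\begin{proof}
We treat a sequence $D_j\to D$, which may be constant. By Proposition~\ref{pr:local} we can
take $D_j=D(p^j)$. These metrics live on one disk, their bi-Lipschitz constants relative to
$D$ tend to~$1$, and their developing maps converge uniformly on the whole disk. Position
the immersions $f_j$ of $M_j=M(D_j)$ as in Lemma~\ref{le:limit}. Fix a loop around the $i$th
end of $M(D)$, and let $E_j\subset M_j$ be the end cut off by the corresponding loop.

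Suppose $x_j\in E_j$ and $\dist(x_j,\partial E_j)\to\infty$. We claim that, seen from~$x_j$,
a subsequence of the $M_j$ converges to an unduloid whose necks correspond to loops
around~$E_j$. After reflecting $x_j$ and moving it a bounded distance, we may assume that
$h_j(x_j)\ge\delta$ for a fixed $\delta>0$. As points of~$D$, the $x_j$ then leave every
compact set while staying away from the vertices. By Proposition~\ref{pr:dec}, a subsequence
runs out along one infinite lune. Shift this lune by multiples of $2\pi$ in the angle~$t$.
The shifts show that the $D_j$ approach the corresponding metric $L(p_{l-1},p_l)$, with the
$x_j$ coming from a compact set. Lemma~\ref{le:limit} now gives convergence to an unduloid.
Its necks correspond to simple loops in $E_j$ crossing $\gamma_{l-1}$ and $\gamma_l$ once
each. So $l=i$, and the claim follows.

Let $F_j$ be the force of~$E_j$. By the claim it is nonzero for large~$j$, and its direction
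approaches the axis of any such limit unduloid. Put $u_j=\langle f_j,F_j\rangle/|F_j|$. On an
unduloid, the axial coordinate has gradient bounded away from zero, and its level curves are
round circles. Arguing by contradiction, we obtain $c,R>0$ such that for large $j$ the
following holds at every $x\in E_j$ with $\dist(x,\partial E_j)>R$:
\begin{quote}
We have $|\nabla_g u_j|\ge c$, and the level curve of $u_j$ through $x$ is a loop around $E_j$
which $f_j$ embeds.
\end{quote}
Take one of these loops far out, and choose the sign of $F_j$ so that $u_j$ increases towards
the end. The gradient flow foliates the rest of the end by level loops, one for each larger
value of~$u_j$. So this part of the end is properly embedded. In particular $M(D)$ is proper
and has embedded ends.

Given a ball in~$\R^3$, choose a level loop on each end of $M(D)$ at a level beyond that ball.
For large~$j$, the nearby level loops of $M_j$ cut off ends which miss the ball. Hence the part
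of $M_j$ in the ball comes from a fixed compact subset of $M(D)$. There Lemma~\ref{le:limit}
gives the asserted convergence.

Finally, let $W$ be the set of pairs $(x,z)$ with $x$ in the closed upper half of $M(D)$ and
$|z|\le h(x)$. It is a closed ball with $k$ boundary points removed. Map $(x,z)$ to the point
at height $z$ on the vertical line through~$f(x)$. This map is proper, and it is an immersion
where $h>0$. In a vertical chart we have $\partial_3v\ne0$ for $x_3>0$, so there it identifies
$W$ with one side of the graph of~$v$. The normal points into~$W$, because $N>0$. Thus $M(D)$
is Alexandrov-embedded, and it is coplanar because $h$ is bounded. By construction its
classifying metric is~$D$.
\end{proof}

\section{Continuity of the classifying map}

\subsection{Hausdorff convergence}

Since $\Mk$ is topologized by Hausdorff convergence, it remains to upgrade this to convergence
of the metrics. By Proposition~\ref{pr:comp} and Theorem~\ref{th:exist}, every $M\in\Mk$
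satisfies $N\ge h$ on~$M^+$.

\begin{theorem}\label{th:cont}
If $M_j\to M$ in $\Mk$, then $\Phi(M_j)\to\Phi(M)$.
\end{theorem}

\begin{proof}
It is enough to prove this for a subsequence. Because $N\ge h$, each point of $M_j^+$ at height
at least $\delta$ has a neighborhood which is a graph over a horizontal disk. The radius of this
disk, and bounds for all derivatives, depend only on~$\delta$. Choose points of $M_j^+$ converging
to a point of~$M^+$. A subsequence of the graphs at these points converges to a \cmc\ graph
contained in the image of~$M$. Since $M$ is proper and real-analytic, this limit agrees on an open
set with one of the finitely many sheets of~$M^+$.

Starting there, project paths in $M^+$ to $P$ and lift them to~$M_j^+$. By unique continuation,
the local graphs along the lifts keep converging to~$M^+$. As $M^+$ is simply connected, we obtain
immersions $\iota_j$ of exhausting subsets of $M^+$ into~$M_j^+$, with $f_j\circ\iota_j\to f$
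smoothly.

On each compact set, $\iota_j$ is injective for large~$j$. Otherwise, in the limit, $f$ would
parametrize the same germ of surface at two different points of~$M^+$. By analytic continuation
there would be a nontrivial oriented isometry $T$ of $M^+$ with $f\circ T=f$. It has no fixed point,
because $f$ is an immersion, and it has finite order, because $f$ is proper. An open disk has no
such conformal automorphism.

By Proposition~\ref{pr:dual}, the metrics $\Phi(M_j)$ now approach $\Phi(M)$. By
Proposition~\ref{pr:local}, they converge to it after cyclic relabelings. Theorem~\ref{th:surj}
then shows that the given convergence of surfaces is smooth and one-sheeted, and that it matches
the ends just as $\iota_j$ matches the vertices. Since that convergence respects labels, no
relabeling is needed.
\end{proof}

\subsection{Proof of the Main Theorem}

Theorem~\ref{th:phi} defines $\Phi$ and gives the necksizes. The space $\Dk$ is a connected
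$(2k-3)$--manifold by Theorem~\ref{th:mfld}. The map $\Phi$ is injective by Theorem~\ref{th:inj}
and continuous by Theorem~\ref{th:cont}. By Theorem~\ref{th:surj} it is surjective, and its inverse
$D\mapsto M(D)$ is continuous. Hence $\Phi$ is a homeomorphism. \qed

\end{document}
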